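\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\pu}{\mathfrak p_{\mathrm u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\rS}{\mathrm S}
\newcommand{\Nn}{\mathcal N_{\mathrm n}^{(k)}}
\newcommand{\Bn}{\mathcal B_{\mathrm n}^{(k)}}
\newcommand{\dv}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}

\title[Normalized nullcone]{On the normalized nullcone of a cartesian power of a reductive Lie algebra}
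\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the nullcone of $k\geq2$ copies of a reductive Lie algebra, and the variety of $k$-tuples lying in a common Borel subalgebra. We determine, in all types and for all $k$, when their normalizations are Cohen--Macaulay or, equivalently, have rational singularities. For $\fsl_n$ this happens exactly when $n\leq5$, or $n=6$ and $k\leq3$, or $n\leq9$ and $k=2$. We also show that this is the exact range in which the first normalization is the special fiber of a flat family given by the second one. As a consequence, we find all full flag varieties for which no tensor power of the tangent bundle has higher cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$. Let $\fg$ be a reductive Lie algebra with adjoint group $G$. Fix a Borel subgroup $B$, and write the corresponding Borel subalgebra as $\fb=\fh\oplus\fu$, with $\fh$ a Cartan subalgebra and $\fu=[\fb,\fb]$. The letter $k$ denotes an integer $\geq2$.

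\subsection{Main results}
Set $\mathcal N^{(k)}:=G.\fu^k$ and $\mathcal B^{(k)}:=G.\fb^k$. The first variety is the nullcone of $\fg^k$. Denote their normalizations by $\Nn$ and $\Bn$. The projection $\fb^k\to\fh^k$ makes $\kk[\Bn]$ an algebra over $A:=\kk[\fh^k]$.

Charbonnel and Zaiter introduced a variety $\mathcal B^{(k)}_{\mathrm x}$ lying between $\Bn$ and $\mathcal B^{(k)}$. Their first main theorem \cite[Theorem 1.1]{CZ} compares normality, the Cohen--Macaulay property and rationality of singularities for $\mathcal N^{(k)}$ and $\mathcal B^{(k)}_{\mathrm x}$, by way of a freeness statement over $A$. It does not say when these properties hold. Both varieties are smooth in codimension $1$, so they can be Cohen--Macaulay only when they coincide with their normalizations. We carry out the comparison for the normalizations themselves, and we decide every case.

For a simple Lie algebra $\mathfrak s$, define $\kappa(\mathfrak s)$ by the following table:
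\[
\begin{array}{c|l}
\kappa(\mathfrak s)&\text{type of }\mathfrak s\\ \hline
\infty&A_1,\ A_2,\ A_3,\ A_4,\ B_2,\ B_3,\ C_3,\ G_2\\
3&A_5,\ B_4\\
2&A_6,\ A_7,\ A_8,\ B_5,\ C_4,\ C_5,\ D_4,\ D_5\\
1&\text{all other types}
\end{array}
\]

\begin{theo}\label{t1}
Let $T$ be the tangent bundle of $G/B$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The variety $\Nn$ is Cohen--Macaulay.
\item[(ii)] The variety $\Nn$ has rational singularities.
\item[(iii)] The variety $\Bn$ is Cohen--Macaulay.
\item[(iv)] The variety $\Bn$ has rational singularities.
\item[(v)] The $A$-module $\kk[\Bn]$ is free, and restriction induces an isomorphism from $\kk[\Bn]/A_+\kk[\Bn]$ onto $\kk[\Nn]$.
\item[(vi)] One has $\rH^i(G/B,\rS^{d_1}T\otimes\cdots\otimes\rS^{d_k}T)=0$ for all $i>0$ and all $d_1,\dots,d_k\geq0$.
\item[(vii)] One has $k\leq\kappa(\mathfrak s)$ for every simple factor $\mathfrak s$ of $\fg$.
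\end{itemize}
\end{theo}

For a single copy of $\fg$, the vanishing (vi) is a theorem of Hesselink \cite{He}. For arbitrary $k$, the nullcone was shown to have rational singularities for $\fsl_2$ by Snowden \cite{Sn} and for $\fsl_3$ by Vilonen and Xue \cite{VX}. Vilonen and Xue also proved that it need not be normal in type $B_2$, and that (ii) fails for four copies of $\fsl_6$. Normality was examined by computer in further small cases in \cite[\S6.2]{HV}. Condition (v) is asserted without restriction in \cite[Proposition 2.18(i)]{CZ}; Theorem~\ref{t1} gives its true range (see Remark~\ref{r7}).

The table has a description independent of the type. For a regular weight $\mu$, let $l(\mu)$ be the number of positive coroots on which $\mu$ is negative.

\begin{theo}\label{t2}
The conditions of Theorem~\ref{t1} hold if and only if the root system of every Levi subalgebra of $\fg$ has the following property: if $w_1,\dots,w_k$ are in its Weyl group and $\mu:=w_1\rho+\cdots+w_k\rho-(k-1)\rho$ is regular, then $l(\mu)\leq l(w_1)+\cdots+l(w_k)$.
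\end{theo}

As observed in \cite{VX}, Condition (vi) holds for all $k$ if and only if no $T^{\otimes d}$ has higher cohomology. So we obtain:

\begin{coro}
For $\fg$ simple, $\rH^i(G/B,T^{\otimes d})=0$ for all $i>0$ and $d\geq0$ if and only if $\fg$ has type $A_1$, $A_2$, $A_3$, $A_4$, $B_2$, $B_3$, $C_3$ or $G_2$.
\end{coro}

As in \cite{He,VX}, we start from a Koszul complex and Bott's theorem. For the negative cases we equip the terms of this complex with a Chevalley--Eilenberg differential, which makes it unnecessary to compute cancellations. For the positive cases we bound the syzygies inductively along suitable parabolic subgroups. No computer calculation is used.

\subsection{Notations}

$\bullet$ For a graded algebra $R$, $R_+$ is its augmentation ideal. Set $S:=\kk[\fg^k]$. An open subset is \emph{big} if its complement has codimension at least $2$.

$\bullet$ Positive roots are chosen so that the roots of $\fu$ are \emph{negative}. Their half sum is $\rho$, and the Weyl group is $W$. The simple module of highest weight $\la$ is $V_\la$. Simple roots are numbered as in Bourbaki, and in classical types weights are written in the usual basis $(e_i)$.

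$\bullet$ Levi subalgebras are assumed to contain $\fh$. One is \emph{standard} if it belongs to a parabolic subgroup $P\supset B$. In that case $L$ is the Levi factor, $\pu$ is the nilpotent radical of the parabolic subalgebra, and $\mathcal R_P$ is the set of positive roots which are not roots of $L$. A $P$-module and the associated vector bundle on $G/P$ have the same name. The simple $L$-module of highest weight $\nu$ is $V^L_\nu$.

$\bullet$ We use Bott's theorem \cite{Bo} in the following form. If $\mu=\nu+\rho$ is singular, $V^L_\nu$ has no cohomology on $G/P$. If $\mu=w(\la+\rho)$ with $\la$ dominant, its cohomology is $V_\la$, in degree $l(\mu)$.

$\bullet$ For $\fa=\fu$ or $\fb$, set
\[
Y_\fa:=G\times_B\fa^k,\qquad M^i_\fa:=\rH^i(Y_\fa,\cO)=\rH^i(G/B,\kk[\fa^k]).
\]
These are finitely generated graded $S$-modules. We call $(\fg,k)$ \emph{acyclic} if $M^i_\fu=0$ for all $i>0$. Since $\fu^*=T$, this is Condition (vi). By the K\"unneth formula it holds if and only if it holds for every simple factor. It is preserved when $k$ decreases.

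\section{On the varieties $\Nn$ and $\Bn$}

\subsection{}
The first lemma follows the argument of \cite[\S3]{CZ}.

\begin{lemma}\label{l21}
One has $M^0_\fu=\kk[\Nn]$ and $M^0_\fb=\kk[\Bn]$. For $\fa=\fu$ or $\fb$, the normalization of $G.\fa^k$ is Cohen--Macaulay if and only if it has rational singularities, if and only if $M^i_\fa=0$ for all $i>0$.
\end{lemma}

\begin{proof}
For generic $(x_1,\dots,x_k)$ in $\fu^k$, respectively $\fb^k$, the element $x_1$, respectively $[x_1,x_2]$, is regular nilpotent, so it lies in only one Borel subalgebra. Hence the projective morphism $Y_\fa\to G.\fa^k$ is birational. It lifts to a desingularization $f$ of the normalization $X$. This gives the first assertion and the last equivalence.

A regular element lies in finitely many Borel subalgebras. So $f$ is an isomorphism over the open set where some $x_i$ is regular. The inverse image of this set is big since $k\geq2$, whence $f_*\omega_{Y_\fa}=\omega_X$. By Kempf's criterion \cite[p.~50]{KK}, $X$ has rational singularities if and only if it is Cohen--Macaulay and this equality holds.
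\end{proof}

\begin{lemma}\label{l22}
The largest integer $\delta$ with $M^\delta_\fa\neq0$ is the same for $\fa=\fu$ and $\fa=\fb$, and $M^\delta_\fu=M^\delta_\fb/A_+M^\delta_\fb$. If $\delta=0$, then $M^0_\fb$ is free over $A$.
\end{lemma}

\begin{proof}
One passes from $Y_\fb$ to $Y_\fu$ by setting the linear coordinates of $\fh^k$ to zero one after the other. At each step there is an exact sequence
\[
0\to\cO_Z(-1)\xrightarrow{\,y\,}\cO_Z\to\cO_{Z'}\to0,
\]
where $(-1)$ is the shift of grading. If $\delta$ is the top degree of the cohomology of $\cO_Z$, then $\cO_{Z'}$ has no cohomology above $\delta$. Moreover $\rH^\delta(\cO_{Z'})=\rH^\delta(\cO_Z)/y\rH^\delta(\cO_Z)$, which is nonzero by the graded Nakayama lemma. If $\delta=0$, the coordinates form a regular sequence on $M^0_\fb$, which is therefore free.
\end{proof}

\subsection{}
Let $\fl$ be a Levi subalgebra, not necessarily standard, with group $L$ and center $\fz$. Set
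\[
Z_\fl:=L\times_{B\cap L}\bigl((\fb\cap\fl)\times\fb^{k-1}\bigr).
\]
Let $\Omega_\fl$ be the set of $y\in\fh^k$ such that $\alpha(y_1)\neq0$ for every root $\alpha$ which is not a root of $\fl$. Let $I_\fl\subset A$ be the prime ideal of $\fz^k$.

\begin{lemma}\label{l23}
If $\rH^i(Z_\fl,\cO)=0$, the $A$-module $M^i_\fb$ vanishes over $\Omega_\fl$. Otherwise its localization at $I_\fl$ is nonzero.
\end{lemma}

\begin{proof}
Over $\Omega_\fl$, the component $x_1\in\fb$ is conjugated into $\fb\cap\fl$ by a unique ordered product of elements of the root subgroups of $B$ not contained in $L$. Indeed, the parameters of this product are found one height at a time, on dividing by the $\alpha(y_1)$. Hence $Y_\fb$ and $G\times_LZ_\fl$ are isomorphic over $\Omega_\fl$. As $L$ is reductive, $M^i_\fb$ agrees over $\Omega_\fl$ with
\[
\bigl(\kk[G]\otimes\rH^i(Z_\fl,\cO)\bigr)^L.
\]
This module is zero only if $\rH^i(Z_\fl,\cO)$ is zero. Translation by $\fz^k$ shows that it is the tensor product of $\kk[\fz^k]$ with a graded module over $\kk[(\fh/\fz)^k]$. Since $\Omega_\fl$ meets $\fz^k$, the lemma follows.
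\end{proof}

For standard $\fl$, the variety $Z_\fl$ is the product of $L\times_{B\cap L}(\fb\cap\fl)^k$ and $\pu^{k-1}$. Thus Lemmas~\ref{l22} and~\ref{l23} give:

\begin{coro}\label{c24}
If $(\fg,k)$ is acyclic, so is $(\fl,k)$ for every standard Levi subalgebra $\fl$.
\end{coro}

\section{On the Koszul complex}

\subsection{}
A \emph{term} of $(\fg,k)$ is a triple $(\la,c,r)$ such that $V_\la$ occurs in $\rH^{r-c}(G/B,\Lambda^r(\fu^k))$. We call $c$ its \emph{level} and $r$ its \emph{degree}. The weight $\la$ is in the root lattice.

\begin{lemma}\label{l31}
Let $\delta$ be as in Lemma~\ref{l22}.

{\rm (i)} The smallest level of a term is $-\delta$. In particular, $(\fg,k)$ is acyclic if and only if all levels are nonnegative.

{\rm (ii)} Let $(\la,-\delta,r)$ be a term, with $r$ minimal for this weight and this level. Then $V_\la$ occurs in degree $r$ in $M^\delta_\fu/S_+M^\delta_\fu$.

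{\rm (iii)} Every term satisfies $\la\leq2(k-1)\rho$ in the dominance order.
\end{lemma}

\begin{proof}
The subvariety $Y_\fb$ of $G/B\times\fg^k$ has a Koszul resolution by the bundles $\Lambda^r(\fu^k)\otimes S(-r)$. Hence
\[
\mathrm R\Gamma(Y_\fb,\cO)\otimes^{\mathrm L}_S\kk\simeq\bigoplus_r\mathrm R\Gamma(G/B,\Lambda^r(\fu^k))[r],
\]
where $r$ is the internal degree. The top cohomology of the left side is $N:=M^\delta_\fb/S_+M^\delta_\fb\neq0$, in degree $\delta$. This proves (i). The lowest graded piece of an isotypic component of $N$ survives in $N/A_+N=M^\delta_\fu/S_+M^\delta_\fu$, which proves (ii).

The weights of $\Lambda(\fu)$ are the $\nu-\rho$ with $\nu$ a weight of $V_\rho$. So $\la+\rho$ is conjugate to some $\nu_1+\dots+\nu_k-(k-1)\rho$, and is therefore at most $(2k-1)\rho$.
\end{proof}

\begin{lemma}\label{l32}
Let $P\supset B$ be a parabolic subgroup.

{\rm (i)} For every term $(\la,c,r)$ of $(\fg,k)$ there are a term $(\la',c',r')$ of $(\fl,k)$ and integers $s,h$ such that $c=c'+s-h$, $r=r'+s$ and
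\begin{equation}\label{e31}
V_\la\subset\rH^h\bigl(G/P,V^L_{\la'}\otimes\Lambda^s(\pu^k)\bigr).
\end{equation}

{\rm (ii)} Suppose that \eqref{e31} holds for some $L$-dominant weight $\la'$. Then there is a strictly $L$-dominant weight $\mu=w(\la+\rho)$ with $l(\mu)=h$ and
\begin{equation}\label{e32}
\mu=\la'+\rho-\sum_{\beta\in\mathcal R_P}m_\beta\beta,\qquad w\la=\la'+\sum_{\beta\in\mathcal R_P}(\epsilon_\beta-m_\beta)\beta.
\end{equation}
Here $m_\beta\in\{0,\dots,k\}$ and $\epsilon_\beta\in\{0,1\}$ have sums $s$ and $h$ respectively. Moreover $\epsilon_\beta=1$ if $\dv{w\la}{\beta^\vee}<0$, and $\epsilon_\beta=0$ if $\dv{w\la}{\beta^\vee}>0$. The weight $w\la$ is $L$-dominant.

{\rm (iii)} If all $\beta\in\mathcal R_P$ take the value $1$ on $\varpi\in\fh$, then $h-s=\dv{w\la-\la'}{\varpi}$.

{\rm (iv)} Let $\xi$ be a coweight such that, for $\beta\in\mathcal R_P$, the numbers $\beta(\xi)$ and $\dv{w\la}{\beta^\vee}$ have the same strict sign whenever $\beta(\xi)\neq0$. Then
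\[
\dv{w\la}{\xi}\leq\dv{\la'}{\xi}+(k-1)\sum_{\beta\in\mathcal R_P,\ \beta(\xi)<0}|\beta(\xi)|.
\]
\end{lemma}

\begin{proof}
For (i), filter $\Lambda^r(\fu^k)$ with quotients $\Lambda^{r-s}((\fu/\pu)^k)\otimes\Lambda^s(\pu^k)$, and apply the Leray spectral sequence of $G/B\to G/P$.

The highest weight of an $L$-constituent of the module in \eqref{e31} is $\la'$ plus a weight of $\Lambda^s(\pu^k)$. Bott's theorem then gives $\mu$. Set $\epsilon_\beta=1$ exactly when $\dv{\mu}{\beta^\vee}<0$. Then $\rho-w\rho=\sum\epsilon_\beta\beta$, whence (ii). Evaluating \eqref{e32} at $\varpi$ and at $\xi$ gives (iii) and (iv).
\end{proof}

\subsection{}
The next result accounts for all the negative cases. The complexes $C_w$ in its proof are familiar from Beilinson--Bernstein theory, where they compute derived localizations of the trivial module.

\begin{prop}\label{p33}
Let $w_1,\dots,w_k$ be in $W$. If $\mu:=\sum_iw_i\rho-(k-1)\rho$ is regular and $l(\mu)>\sum_il(w_i)$, then $(\fg,k)$ is not acyclic.
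\end{prop}

\begin{proof}
For $w\in W$, view $\chi:=\rho-w\rho$ as a character of $\fb$. Let $C_w$ be $\Lambda^\bullet(\fb)$, with the Chevalley--Eilenberg differential computing $\rH_\bullet(\fb,\kk_\chi)$. As $\chi$ is $B$-invariant, $C_w$ is a complex of $B$-modules for the adjoint action.

By Kostant's theorem \cite{Ko}, $\rH_i(\fu,\kk)$ is the sum of the characters $w'\rho-\rho$ with $l(w')=i$, each occurring once. The Hochschild--Serre spectral sequence then gives $\rH_i(C_w)\simeq\Lambda^{i-l(w)}(\fh)$. The action of $\fb$ on $\Lambda^\bullet(\fb)\otimes\kk_\chi$ is trivial on homology. So the adjoint action of $B$ on $\rH_\bullet(C_w)$ is by the character $w\rho-\rho$.

Consider $C_{w_1}\otimes\cdots\otimes C_{w_k}$ as a complex of vector bundles on $G/B$, with $\Lambda^r(\fb^k)$ in degree $-r$. Its cohomology sheaves are sums of copies of the line bundle of weight $\mu-\rho$, and the one in degree $-\sum_il(w_i)$ is nonzero. This line bundle has cohomology in the single degree $l(\mu)$. Hence the hypercohomology of the complex is nonzero in degree $a:=l(\mu)-\sum_il(w_i)>0$.

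It follows that $\rH^{r+a}(G/B,\Lambda^r(\fb^k))\neq0$ for some $r$. Since $\fb/\fu$ is a trivial module, $\rH^{r+a}(G/B,\Lambda^{r'}(\fu^k))\neq0$ for some $r'\leq r$. This gives a term of negative level.
\end{proof}

\begin{coro}\label{c34}
If $\fg$ is simple and $k>\kappa(\fg)$, then $(\fg,k)$ is not acyclic.
\end{coro}

\begin{proof}
By Corollary~\ref{c24} and monotonicity in $k$, it is enough to apply Proposition~\ref{p33} in the twelve cases below. When one weight is listed, all the $w_i$ are equal. In type $A_n$ we take $\rho=(n,\dots,1,0)$. In type $B$ all coordinates are doubled. In types $E_6$ and $F_4$ we use the basis of fundamental weights.
\[
\begin{array}{c|c|l|l|c|c}
k&\text{type}&w_i\rho&\mu&\sum l(w_i)&l(\mu)\\ \hline
4&A_5&(5,4,2,3,1,0)&(5,4,-1,6,1,0)&4&5\\
4&B_4&(7,3,5,1)&(7,-3,11,1)&4&5\\ \hline
3&A_6&(6,4,5,3,1,2,0)&(6,2,7,3,-1,4,0)&6&7\\
3&B_5&(9,7,3,1,5)&(9,7,-1,-3,13)&6&7\\
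3&C_4&(4,3,2,-1)&(4,3,2,-5)&3&4\\
3&D_4&(3,1,2,0)&(3,-1,4,0)&3&4\\ \hline
2&A_9&(9,8,6,4,2,7,5,3,1,0),&(9,8,5,3,-1,10,6,4,1,0)&6+5&12\\
&&(9,8,6,5,2,7,4,3,1,0)&&&\\
2&B_6&(11,7,3,1,9,5),&(11,7,-1,-3,13,9)&5+4&10\\
&&(11,9,3,1,7,5)&&&\\
2&C_6&(6,5,4,2,1,-3),&(6,5,4,1,-2,-7)&3+4&8\\
&&(6,5,4,2,-1,-3)&&&\\
2&D_6&(5,3,1,4,2,0)&(5,2,-1,6,3,0)&6&7\\
2&E_6&(3,3,3,-5,3,3)&(5,5,5,-11,5,5)&10&12\\
2&F_4&(2,-4,5,4),\ (1,-2,5,1)&(2,-7,9,4)&4+2&7
\end{array}
\]
In the classical types, regularity and lengths are read off from the coordinates.

In type $E_6$, $w_1=w_2=s_4s_2s_3s_5s_4$. On a positive coroot of height $m$ in which $\alpha_4^\vee$ has coefficient $n$, the weight $\mu$ takes the value $5m-16n\neq0$. This is negative for the nine coroots with $n=1$, $m\leq3$, for the three with $n=2$, $m\leq6$, and for no others.

In type $F_4$, $w_1=s_2s_1s_3s_2$ and $w_2=s_2s_1$. Applying $s_2,s_1,s_3,s_2,s_4,s_3,s_4$ in turn to $\mu$ gives
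\begin{gather*}
(-5,7,-5,4),\quad(5,2,-5,4),\quad(5,-3,5,-1),\quad(2,3,-1,-1),\\
(2,3,-2,1),\quad(2,1,2,-1),\quad(2,1,1,1).
\end{gather*}
Each reflection acts on a negative coordinate, so $\mu$ is regular and $l(\mu)=7$.
\end{proof}

\section{On the type $A$}

\subsection{}
The weight of a term of $\fsl_n$ is a nonincreasing sequence of $n$ integers with sum $0$. Let $\|\la\|$ be the sum of its positive entries, and set $t(\la):=-\la_n$.

Apply Lemma~\ref{l32} to the Levi subalgebra with blocks of sizes $1$ and $n-1$. It shows that each term $(\la,c,r)$ comes from a term $(\la',c',r')$ of $\fsl_{n-1}$ by \emph{inserting} an integer $v$:
\begin{gather*}
\la=(\la'_1+m_1-1,\dots,\la'_j+m_j-1,\ v,\ \la'_{j+1}+m_{j+1},\dots,\la'_{n-1}+m_{n-1}),\\
0\leq m_i\leq k,\qquad s=\textstyle\sum_im_i=j-v,\qquad c=c'-v,\qquad r=r'+s.
\end{gather*}
Set $X:=\|\la\|-c$ and $X':=\|\la'\|-c'$. We record three consequences.

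(a) One has $\la_1\leq\la'_1+k-1$ and $t(\la)\leq\max(t(\la'),-v)$.

(b) If $v\geq0$, comparison of the negative entries gives $\|\la\|\leq\|\la'\|$. If $v\geq1$, at least $v$ indices $i\leq j$ have $m_i=0$. So $\la'_v\geq v+1$, and $\la$ has at least two positive entries.

(c) Let $v<0$. Let $p\geq1$ be the number of positive entries of $\la$, and $q$ the number of indices $i\leq j$ with $m_i=0$ and $\la'_i\leq0$. Then $p+q\leq n-1$. Comparing the positive entries, and then the negative ones, gives
\[
X-X'\leq\min\bigl((k-1)p+v,\ q\bigr).
\]
If $v=-1$, these $q$ indices satisfy $\la'_i=0$ and $\la_i=-1$.

\begin{lemma}\label{l41}
Let $(\la,c,r)$ be a term of $(\fsl_n,k)$, where $n\leq3$, or $k=2$ and $n\leq5$.

{\rm (i)} One has $c\geq0$ and $\|\la\|\leq c+1$. If $c=0$ then $\la=0$. If $n=2$ then $\la=(c,-c)$.

{\rm (ii)} If $k=2$ and $n\leq4$, then $\|\la\|\leq c$ unless $\la=(1,1,-1,-1)$ and $c=1$. In particular $t(\la)\leq c$.

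{\rm (iii)} If $k=2$ and $n=5$, then $\la_1\leq c$ unless $\la=(2,0,0,-1,-1)$ and $c=1$.

{\rm (iv)} If $k=2$, $n=4$, $\la_1\geq2$ and $t(\la)=c$, then $\la=(2,0,0,-2)$ and $r\geq6$.
\end{lemma}

\begin{proof}
The case $n=2$ follows at once from the insertion rule. In the other cases $v\leq1$, by (b) and Lemma~\ref{l31}(iii). We first bound $X$.

Let $n=3$. Then (b) and (c) give $X\leq1$. If $k=2$, then $\la'_1\leq1$, so $v\leq0$. One cannot have both $p\geq2$ and $q\geq1$, so $X\leq0$.

Let $n=4$ and $k=2$. Then $X'\leq0$, so $X\leq1$. Suppose $X=1$, which excludes $v=0$. If $v<0$, (c) forces $p=2$, $q=1$ and $v=-1$, so $\la=(1,1,-1,-1)$. If $v=1$, then $\la'$ is $(2,-1,-1)$ or $(2,0,-2)$. By (a), the second weight arises only by inserting $-2$ into $(1,-1)$. It then has level $3$, which would give $X\leq0$. The first weight gives $\la=(1,1,-1,-1)$, by (a) and (b). This proves (ii).

Let $n=5$ and $k=2$. Then $X\leq X'+1$. If $X'=1$, then $\la'=(1,1,-1,-1)$, so $v\leq0$. When $v<0$ we have $p\leq2$, and $q=0$ if $v=-1$. Hence $X\leq X'$ when $X'=1$, and $X\leq1$ in all cases.

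The rest of (i) follows by induction. If $v<0$, then $c\geq1$. If $v=0$, then $c=c'$, and $\la'=0$ implies $\la=0$. If $v=1$, then $c\geq\|\la\|-1\geq1$.

(iii) If $\la_1>c$, then $X=1$ and $\la$ has a single positive entry. So $v\leq0$ and $X\leq X'$, whence $\la'=(1,1,-1,-1)$ and $c'=1$. By (a), $\la_1\leq2$. Therefore $c=1$, $v=0$ and $t(\la)\leq1$.

(iv) By (ii), $\|\la\|=t(\la)=c\geq2$, so $\la$ has a single negative entry. If $v<0$, this entry is $v$; then $c'=0$, $\la'=0$ and $\la_1\leq1$. If $v=1$, then $\|\la\|\leq\|\la'\|\leq2$, and again $\la_1\leq1$ by (b). So $v=0$ and $2\geq t(\la')\geq c=c'$. Thus $\la=(2,0,0,-2)$. Moreover $\la'$ arises by inserting $-2$ into $(0,0)$, so $\la'=(1,1,-2)$ and $r'\geq4$. Finally $m_1=2$, whence $r\geq6$.
\end{proof}

\subsection{}
For larger $n$ we use two blocks of nearly equal size.

\begin{prop}\label{p42}
The pairs $(\fsl_5,k)$ for all $k$, $(\fsl_6,3)$ and $(\fsl_9,2)$ are acyclic.
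\end{prop}

\begin{proof}
Apply Lemma~\ref{l32} with blocks of sizes $(a,b)=(2,3)$, $(3,3)$ and $(4,5)$ respectively. A term of the Levi subalgebra consists of terms of $\fsl_a$ and $\fsl_b$, with weights $\la',\la''$ and levels $c',c''$. Lemma~\ref{l41} applies to both.

Write $w\la=(v_1,\dots,v_a,u_1,\dots,u_b)$, each block being nonincreasing. Let $v_+$ and $v_-$ be the sums of the absolute values of the positive and of the negative $v_i$. Define $u_+$ and $u_-$ likewise. By Lemma~\ref{l32}(iii),
\[
c=c'+c''-g,\qquad\text{where }g:=v_+-v_-=u_--u_+.
\]
Suppose that $g\geq c'+c''+1$. From \eqref{e32} we get
\begin{equation}\label{e41}
v_i\leq\la'_i+\#\{j\mid u_j\geq v_i\},\qquad-u_j\leq-\la''_j+\#\{i\mid v_i\leq u_j\}.
\end{equation}
Let $p$ be the number of positive $v_i$, and $q$ the number of negative $u_j$. Let $d\geq0$ be the largest integer such that at least $d$ of the $u_j$ are $\geq d$. Let $e\geq0$ be the largest integer such that at least $e$ of the $v_i$ are $\leq-e$. By \eqref{e41}, $v_i>d$ implies $v_i\leq\la'_i+d$, and similarly for the $u_j$. Hence
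\[
v_+\leq\|\la'\|+pd,\qquad u_-\leq\|\la''\|+qe.
\]
Also $u_+\geq d^2$, $v_-\geq e^2$, $p\leq a-e$ and $q\leq b-d$. Therefore
\begin{equation}\label{e42}
g\leq\|\la'\|+(a-e)d-e^2,\qquad g\leq\|\la''\|+(b-d)e-d^2.
\end{equation}

If $d=0$, the first inequality forces $c''=e=0$, and the second gives $g\leq0$. So $d\geq1$, and likewise $e\geq1$. Moreover \eqref{e42} gives $(a-e)d\geq e^2$ and $(b-d)e\geq d^2$. Thus $d=e=1$, or else $(a,b)=(4,5)$ and $d=e=2$.

In the latter case, the first inequality of \eqref{e42} forces $c''=0$, $\la'=(1,1,-1,-1)$, $g=2$, $p=2$ and $v_+=6$. Then $u_+=u_--2\leq4$, so $u_1=2$. As $v_1\geq3$, this contradicts \eqref{e41}.

So $d=e=1$. For $(a,b)=(2,3)$, \eqref{e42} gives $g\leq\|\la'\|=c'$, a contradiction. In the other two cases set
\[
y:=\#\{j>1\mid u_j=1\},\qquad z:=\#\{i<a\mid v_i=-1\},
\]
so that $u_+=u_1+y$ and $v_-=-v_a+z$. We have $v_+-u_1\leq c'+p-1$. For $u_1\geq2$, this follows from $v_+\leq\|\la'\|+p$. For $u_1=1$, \eqref{e41} gives $v_i\leq\max(1,\la'_i)$, whence $v_+\leq p+c'$. In the same way, $u_-+v_a\leq c''+q-1$. Adding gives $2g\leq c'+c''+p+q-2-y-z$, and so
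\begin{equation}\label{e43}
c'+c''+4+y+z\leq p+q\leq a+b-2-y-z.
\end{equation}

Set $\gamma:=u_1-v_a-2\geq0$. Then
\[
\|\la\|=g+u_++v_-\geq c'+c''+3+y+z+\gamma.
\]
Apply Lemma~\ref{l32}(iv), first with $\xi$ the indicator vector of the positive entries of $w\la$, and then with $-\xi$ the indicator vector of its negative entries. This gives
\begin{align}
\|\la\|&\leq\|\la'\|+\la''_1+(k-1)(a-p)&&\text{if }y=0,\label{e44}\\
\|\la\|&\leq t(\la')+\|\la''\|+(k-1)(b-q)&&\text{if }z=0.\label{e45}
\end{align}

For $(a,b)=(3,3)$ and $k=3$, \eqref{e43} forces $c'=c''=y=z=0$ and $p=2$. Then \eqref{e44} gives $3\leq2$.

There remains $(a,b)=(4,5)$ and $k=2$, where $y+z\leq1$ by \eqref{e43}. Set $\eta:=\la''_1-c''$. By Lemma~\ref{l41}, we have $\eta\leq\min(1,c'')$, $\|\la'\|\leq2c'$, $\|\la''\|\leq2c''$ and $t(\la')\leq c'$. So \eqref{e44} and \eqref{e45} give
\[
p\leq1+c'+\eta-z-\gamma\ \text{ if }y=0,\qquad q\leq2+c''-y-\gamma\ \text{ if }z=0.
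\]
If $y=1$, then $p+q\leq3+(1+c'')$. If $z=1$, then $p+q\leq(c'+c'')+4$. Both contradict \eqref{e43}. So $y=z=0$, and \eqref{e43} forces $\eta=1$ and $\gamma=0$.

By Lemma~\ref{l41}(iii), $\la''=(2,0,0,-1,-1)$ and $c''=1$. Since $v_a=-1$, \eqref{e41} shows that all $u_j$ are $\geq-1$. Thus $g\leq q-1\leq2$, which forces $c'=0$. As $u_1=1$, we get $v_+\leq p\leq2$ and $g\leq1$. This contradicts $g\geq c''+1$.
\end{proof}

\section{On the types $C$, $D$ and $G_2$}

\begin{prop}\label{p51}
The pairs $(C_3,k)$ for all $k$, $(C_5,2)$ and $(D_5,2)$ are acyclic.
\end{prop}

\begin{proof}
Let $n$ be the rank. Apply Lemma~\ref{l32} with $\fl=\mathfrak{gl}_n$, so that $\mathcal R_P$ consists of the roots $e_i+e_j$. Lemma~\ref{l41} applies to $(\la',c',r')$. Write
\[
w\la=(v_1,\dots,v_p,0,\dots,0,-u_q,\dots,-u_1),
\]
where $v$ and $u$ are partitions with positive parts. Then $c=c'-(|v|-|u|)/2$. Suppose that $|v|-|u|\geq2c'+2$. By \eqref{e32},
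\begin{equation}\label{e51}
v_i\leq\la'_i+\#\{j\mid u_j\geq v_i\}.
\end{equation}
By Lemma~\ref{l32}(iv), with $\xi$ the vector of signs of the entries of $w\la$,
\begin{equation}\label{e52}
|v|+|u|\leq\dv{\la'}{\xi}+(k-1)q(n+1-p).
\end{equation}
Define $d$ as in the proof of Proposition~\ref{p42}. Then $|v|\leq\|\la'\|+pd$, $|u|\geq d^2$ and $p\leq n-d$. Hence $d(n-2d)\geq c'+1$. So $d=1$, or else $n=5$, $d=2$ and $c'\leq1$.

Suppose $d=2$. If $c'=1$, all these bounds are equalities: $\|\la'\|=2$, $p=3$, $|v|=8$ and $u=(2,2)$. Then $v_1\geq3$ contradicts \eqref{e51}. If $c'=0$, then $v=(2,2,2)$ and $u=(2,2)$, and \eqref{e52} gives $10\leq6$.

Suppose $d=1$. As in the proof of Proposition~\ref{p42}, $|v|-u_1\leq c'+p-1$. Since $|u|=u_1+q-1$, we get $p\geq c'+q+2$. So $n=5$, $q=1$, and $(c',p)$ is $(0,3)$, $(0,4)$ or $(1,4)$. If $c'=0$, \eqref{e52} gives $p+1\leq6-p$, which is false. If $c'=1$, it gives $|v|+|u|\leq2t(\la')+2\leq6$. Hence $|u|=1$, $|v|=5$ and $t(\la')=2$. Then $v_1=2$, so $\la'_1\geq2$ by \eqref{e51}. This contradicts Lemma~\ref{l41}(iii).
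\end{proof}

\begin{prop}\label{p52}
The pair $(G_2,k)$ is acyclic for all $k$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the short and the long simple root, and let $\theta=3\alpha+2\beta$. Apply Lemma~\ref{l32} to the Levi subalgebra with roots $\pm\alpha$, so that $\la'=c'\alpha$. Set $x:=\dv{\mu}{\alpha^\vee}$, $y:=\dv{\mu}{\theta^\vee}$ and $m:=m_\theta\leq s$. Then
\[
y=3-s-m,\qquad1\leq x\leq1+2c'+3(s-m),\qquad x\equiv y\pmod2.
\]
The five numbers $y$, $y\pm x$, $3y\pm x$ are nonzero, and $h$ of them are negative. Suppose that the level is negative, that is, $c'+s<h$.

If $y>0$, then $h\leq2$. For $c'+s=0$ we have $h=0$. For $c'+s=1$ we have $x<3y$, so $h\leq1$. Hence $y<0$, $s+m\geq4$ and $h\geq3$.

If $h=3$, then $s=m=2$ and $c'=0$, so $(x,y)=(1,-1)$, which is singular. If $h=4$, then $-y<x<-3y$ and $c'+s\leq3$, which leaves only $(4,-2)$. If $h=5$, then $x<-y$ and $c'+s\leq4$, which leaves $(1,-3)$, $(2,-4)$ and $(1,-5)$, the last two with $s=4$. Consequently a term of negative level has $\la=0$, or else $\la\in\{2\alpha+\beta,\theta\}$ and $r\geq4$.

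Suppose $\delta>0$. By Lemma~\ref{l31}(ii), for one of these terms $V_\la$ occurs in degree $r$ in $M^\delta_\fu$. As $(\fsl_2,k)$ is acyclic, $\kk[\fu^k]$ has no higher direct image on $G/P$. The highest weights of its direct image in degree $r$ are sums of $r$ positive roots. By Bott's theorem, one of them is $w(\la+\rho)-\rho$ with $w\geq s_\beta$ in the Bruhat order. So $r$ is at most the height of $s_\beta(\la+\rho)-\rho$. This height is $-1$, $2$ or $3$ in the three cases, a contradiction.
\end{proof}

\section{On the type $B$}

\subsection{}
The weight of a term of $B_n$ is a partition with at most $n$ parts. We extend it by zeros and denote its size by $|\la|$. For $B_1=A_1$ we have $\la=(c)$ with $0\leq c\leq k-1$.

Apply Lemma~\ref{l32} with $\fl=\kk\oplus\mathfrak{so}_{2n-1}$. Here $\pu$ is the vector representation $U$ of $\mathfrak{so}_{2n-1}$. We get $\mu-\rho=(-s,\nu)$, where $V_\nu\subset V_{\la'}\otimes\Lambda^s(U^k)$. In particular,
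\[
\nu_i\leq\la'_i+k,\qquad\textstyle\sum_i|\nu_i-\la'_i|\leq s.
\]
Sorting the absolute values of the entries of $\mu$ gives
\[
\la=(\nu_1-1,\dots,\nu_j-1,\ v,\ \nu_{j+1},\dots,\nu_{n-1})
\]
with $v\geq0$. There are three kinds of step:
\[
\begin{array}{llll}
\text{\emph{descending}:}&v\geq1,&s=j-v,&c=c'-v;\\
\text{\emph{neutral}:}&v=0,&s\in\{j,\ 2n-1-j\},&c=c';\\
\text{\emph{ascending}:}&v\geq1,&s=2n-1-j+v,&c=c'+v.
\end{array}
\]
In a descending step, $|\la|\leq|\la'|$, and $\la'_i=\nu_i\geq v+1$ for at least $v$ indices $i\leq j$. In particular $\la'_v\geq v+1$. If moreover $\la'_2\leq1$, then $\la_1=\la'_1-1$.

\begin{lemma}\label{l61}
Suppose that every term of $(B_{n-1},k)$ satisfies
\begin{equation}\label{e61}
c\geq0\quad\text{and}\quad\la_{c+1}\leq c+1.
\end{equation}
Then $(B_n,k)$ is acyclic.
\end{lemma}

\begin{proof}
A negative level requires a descending step with $v\geq c'+1$. Then $\la'_{c'+1}\geq\la'_v\geq c'+2$, contrary to \eqref{e61}.
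\end{proof}

\begin{lemma}\label{l62}
Every term of $(B_2,k)$ satisfies $\la_1\leq c+1$ and $\la_2\leq c$. Hence $(B_3,k)$ is acyclic for all $k$. If $k=2$, then also $\la_1\leq\max(c,2)$ and $|\la|\leq4$, and $|\la|\leq2$ when $c\leq1$.
\end{lemma}

\begin{proof}
A descending step gives $\la=(c,1)$ with $c\geq1$. In the other steps, either $j=0$ and $\la_1=v\leq c$, or $j=1$ and $\la=(\nu_1-1,v)$ with $\nu_1\leq c'+2+v=c+2$. This proves the first assertion, and Lemma~\ref{l61} gives the second.

Let $k=2$. Then $|\la|\leq4$ by Lemma~\ref{l31}(iii). For $j=1$ we have $\la_1\leq c'+1\leq2$. So the weight $(2,1)$ has level at least $2$.
\end{proof}

\subsection{}
To go further we need some information on covariants.

\begin{lemma}\label{l63}
In type $B_n$, the module $V_{2e_1}$ does not occur in $M^0_\fu/S_+M^0_\fu$ in degrees $\geq2n$. For $n=3$, it does not occur in degree $5$ either.
\end{lemma}

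\begin{proof}
Realize $\fu$ by strictly upper triangular matrices of size $2n+1$, antisymmetric with respect to the antidiagonal. Realize $V:=V_{2e_1}$ by traceless self-adjoint matrices. It is enough to show that, in the stated degrees, every $B$-equivariant polynomial map $\fu^k\to V$ is a linear combination of products of the matrices $x_1,\dots,x_k$.

Such a map is determined by its upper right entry, since this linear form generates the $B$-module $V^*$. That entry is a polynomial of weight $2e_1=2(\alpha_1+\dots+\alpha_n)$, so its degree is at most $2n$. In degree $2n$, it is a combination of monomials containing two coordinates for each simple root. Up to a nonzero scalar, these monomials are the upper right entries of the maps $x_{i_1}\cdots x_{i_{2n}}+x_{i_{2n}}\cdots x_{i_1}$. This proves the first assertion.

Let $n=3$. Since $(B_3,k)$ is acyclic, the multiplicity of $V$ in degree $5$ is an Euler characteristic. The weights of $\kk[\fu^k]_5$ have height at least $5$. So only $2e_1$, $2e_1-\alpha_2$ and $2e_1-\alpha_3$ contribute, and the multiplicity is
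\[
2k^3\binom{k+1}2-2k\binom{k+1}2^2=\frac{k^5-k^3}2.
\]
This is the dimension of the space of $5$-linear forms $f$ on $\kk^k$ which change sign when the order of the arguments is reversed. Each such form gives a map $F:=\sum f_{i_1\dots i_5}x_{i_1}\cdots x_{i_5}$ with values in $V$. It remains to show that $F=0$ implies $f=0$.

Write the first two superdiagonals of $(x_1,\dots,x_k)$ as $(a,b,c,-c,-b,-a)$ and $(y,z,0,-z,-y)$, with entries in $\kk^k$. The upper right entry of $F$ is
\[
-2f(y,c,c,b,a)-2f(a,z,c,b,a).
\]
If it vanishes, $f$ is alternating in the arguments $2,3$ and in the arguments $1,5$. By reversal, it is alternating in $3,4$ too. Hence the reversal $(15)(24)$ fixes $f$, and $f=0$.
\end{proof}

\begin{lemma}\label{l64}
Let $(\la,c,r)$ be a term of $(B_3,k)$ with $k\leq3$.

{\rm (i)} Condition \eqref{e61} holds. Hence $(B_4,3)$ is acyclic.

{\rm (ii)} If $k=2$, then $|\la|\leq9$ and $\la_2\leq\max(c,1)$, and $|\la|\leq2$ when $c=0$.

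{\rm (iii)} If $k=2$ and $\la_1>c+1$, then $\la_3=0$. If in addition $c=1$, then $\la=(3,0,0)$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l62} throughout. In particular $c\geq0$.

(i) We first show that $\la_2\leq c+1$. If $j\leq1$, then $\la_2\leq v\leq\max(c,1)$. Let $j=2$. In a descending step, $\nu_2\leq\la'_2+2-v\leq c+2$. In the other steps, $2\nu_2\leq|\la'|+3+v\leq2c+4$. So \eqref{e61} holds for $c\geq1$.

Suppose $c=0$ and $\la_1\geq2$. A descending step would have $v=c'=1$ and $\la_1=\la'_1-1\leq1$. So the step is neutral, $\la'$ is $0$ or $(1,0)$, and $\nu_1\geq3$.

If $j=2$, then $\nu_2\geq1$ and $s\leq3$. So $\la'=(1,0)$, $\nu=(3,1)$ and $s=3$. If $j=1$, then $s=4$, $\nu_2=0$ and $\nu_1\leq|\la'|+3$. Now the $\mathfrak{so}_5$-module $V_{(m,0)}$ does not occur in $U^{\otimes(m+1)}$. Indeed, an invariant pairing would involve a determinant, and this leaves too few indices to contract with a traceless symmetric tensor. So $\nu_1\leq|\la'|+2$, whence $\la'=(1,0)$ and $\nu=(3,0)$.

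In both cases $\la=2e_1$. Moreover $r\geq5$, because the term of weight $(1,0)$ and level $0$ arises from $B_1$ by a step with $s=2$. This contradicts Lemmas~\ref{l31}(ii) and~\ref{l63}.

(ii) Lemma~\ref{l31}(iii) gives $|\la|\leq9$. To bound $\la_2$ we may assume $j=2$. In a descending step, $|\nu|\leq5$, so $\la_2\leq1$. In an ascending step, $\la_2\leq\la'_2+1\leq c$. In a neutral step, $|\nu|\leq|\la'|+3$, so $\la_2\leq1$ if $c\leq1$, and $\la_2\leq2$ always.

Let $c=0$. Either the step is neutral, and then $\la_3=0$ and $\la_1\leq1$. Or it is descending with $c'=1$, and then $|\la|\leq|\la'|\leq2$.

(iii) By (i), $c\geq1$. An ascending step gives $\la_1\leq\max(v,\la'_1+1)\leq c+1$. A descending step has $v=1$, as $|\la'|\leq4$, and $s\leq1$. It gives $\la_1\leq\la'_1\leq c+1$. So the step is neutral and $\la_3=0$. If $c=1$, then $\la'=(2,0)$ and $\nu_1=4$. To have $\la_2>0$ one would need $j=2$ and $\nu_2\geq2$, which is incompatible with $s\leq3$.
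\end{proof}

\begin{lemma}\label{l65}
A term of $(B_4,2)$ which does not satisfy \eqref{e61} has $c=0$, $\la_1=2$ and $\la_3=0$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l64} throughout. In particular $c\geq0$.

Suppose $c\geq1$. If the step is not descending, then $\la_2\leq\max(v,\la'_2+1)\leq c+1$, and \eqref{e61} holds. If it is descending, then $|\la|\leq9$, so \eqref{e61} can fail only with $c=1$ and $\la_2\geq3$. Then $j\geq2$, $\la'_2\leq c'=v+1$, and
\[
4\leq\nu_2\leq\la'_2+j-v\leq j+1\leq4.
\]
So $j=3$, and $\nu$ differs from $\la'$ at most in its second entry. Hence $\la'_1\geq4$ and $\la'_3\geq v+1$. For $v\geq2$ this contradicts $|\la'|\leq9$. For $v=1$ it contradicts Lemma~\ref{l64}(iii).

So $c=0$ and $\la_1\geq2$. A descending step has $v=c'=1$ and $\la'_1=\la_1+1\geq3$. Then $\la'=(3,0,0)$ and $\la=(2,1,0,0)$. In a neutral step, $\la'_1\leq1$ and $|\la'|\leq2$, so $\la_1=2$. To have $\la_3>0$ one would need $j=3$ and $|\nu|\geq7$, which is incompatible with $s\leq4$.
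\end{proof}

\subsection{}
The remaining terms are excluded by means of the spinor variety.

\begin{prop}\label{p66}
The pair $(B_5,2)$ is acyclic.
\end{prop}

\begin{proof}
By Lemmas~\ref{l61} and~\ref{l65}, it is enough to exclude the terms $(\la,0,r)$ of $(B_4,2)$ with $\la_1=2$ and $\la_3=0$. We show that such a term has $\la=2e_1$ and $r\geq8$. This contradicts Lemmas~\ref{l31}(ii) and~\ref{l63}.

Apply Lemma~\ref{l32}(i) with $\fl=\mathfrak{gl}_4$. It gives a term $(\la',c',r')$ of $(\fsl_4,2)$ satisfying \eqref{e31}, with $h=c'+s$ and $r=r'+s$. Set $t:=t(\la')$. Then $t\leq c'$ by Lemma~\ref{l41}(ii).

The variety $G/P$ of isotropic $4$-planes in $\kk^9$ is also one component of the variety of isotropic $5$-planes in $\kk^{10}$. Its cotangent bundle is given by the nilpotent radical in either description. The duals $Q_4$ and $Q_5$ of the two tautological bundles fit into an $\mathrm{SO}_9$-equivariant exact sequence
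\[
0\to\cO\to Q_5\to Q_4\to0.
\]
For a partition $\pi$, the Schur complex of $\cO\to Q_5$ is a left resolution of $\rS_\pi Q_4$. Its $i$-th term is the sum of the $\rS_{\pi'}Q_5$ such that $\pi/\pi'$ is a vertical strip of size $i$ \cite[\S2.4]{We}. Take $\pi=\la'+(t,t,t,t)$ and twist by $(\det Q_5)^{-t}$. We obtain a resolution of $V^L_{\la'}$ whose $i$-th term is a sum of irreducible $\mathrm{SO}_{10}$-homogeneous bundles, of weights
\[
\la''=(\la'_1-\varepsilon_1,\ \la'_2-\varepsilon_2,\ \la'_3-\varepsilon_3,\ -t,\ -t),\qquad\varepsilon_j\in\{0,1\},\quad\textstyle\sum_j\varepsilon_j=i.
\]
So $V_\la$ lies in the restriction of an $\mathrm{SO}_{10}$-module $V_{\hat\la}$ which satisfies \eqref{e31} in type $D_5$, with some $\la''$ and $h+i$ in place of $\la'$ and $h$. The branching rule $\hat\la_1\geq\la_1\geq\hat\la_2\geq\dots\geq\la_4\geq|\hat\la_5|$ gives
\[
\hat\la_1\geq2\geq\hat\la_2\geq\la_2\geq\hat\la_3,\qquad\hat\la_4=\hat\la_5=0.
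\]

Now apply Lemma~\ref{l32}(ii) in type $D_5$. Set $\nu:=\la''+(4,3,2,1,0)$. We get a strictly decreasing sequence
\[
\mu=\nu-\sum_{a<b}m_{ab}(e_a+e_b),\qquad0\leq m_{ab}\leq2,\quad\sum m_{ab}=s.
\]
Its entries have absolute values $x_1:=\hat\la_1+4$, $x_2:=\hat\la_2+3$, $x_3:=\hat\la_3+2$, $1$ and $0$. Let $\sigma:=\pm\hat\la_1\pm\hat\la_2\pm\hat\la_3$, with the signs that $x_1,x_2,x_3$ carry in $\mu$. Lemma~\ref{l32}(iii) gives $h+i-s=(\sigma+i+t)/2$, that is,
\begin{equation}\label{e62}
\sigma=2c'+i-t\geq c'\geq0.
\end{equation}

Suppose first that $\mu_5=-x_1$. By \eqref{e62}, $x_2$ has the sign $+$. If $x_3$ had the sign $-$, we would get $c'=0$, $\hat\la_2=2$ and $\mu_1=5>\nu_1$. So $\mu_1=x_2$, $\mu_2=x_3$ and $\mu_4\geq-1$. Then
\[
x_1-t=\sum_{a\leq4}m_{a5}\leq(\nu_1-x_2)+(\nu_2-x_3)+2+(2-t),
\]
whence $|\hat\la|\leq\|\la'\|+2\leq c'+3$. But $|\hat\la|=\sigma+2\hat\la_1\geq c'+4$, a contradiction.

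Hence $\mu_1=x_1$. Then $\la'_1\geq\hat\la_1\geq2$, so $\|\la'\|\leq c'$ by Lemma~\ref{l41}(ii). We also have $\sigma\leq\|\la'\|$. Indeed, if $x_2$ has the sign $-$, then $\sigma\leq\hat\la_1$. Otherwise $\hat\la_a\leq\la'_a$ for every $x_a$ with the sign $+$. By \eqref{e62}, $i=0$ and $\sigma=t=c'$. Lemma~\ref{l41}(iv) now gives
\[
\la'=(2,0,0,-2),\quad r'\geq6,\quad\nu=(6,3,2,-1,-2),\quad\hat\la_1=\sigma=2,\quad\hat\la_2=\hat\la_3=\la_2.
\]

Suppose $\la_2>0$. Then $x_2$ and $x_3$ have opposite signs. As $\mu_2\leq3$ and $\mu_4\leq-1$, we get $\mu=(6,3,0,-1,-4)$. So $\la=(2,1,0,0)$, $s=2$ and $h=4$. Apply Lemma~\ref{l32}(ii) once more, this time in type $B_4$. The $L$-dominant conjugates of $\la+\rho$ of length $4$ are $\frac12(7,3,1,-11)$ and $\frac12(11,3,-1,-7)$, with coordinate sums $0$ and $3$. But $\la'+\rho$ has coordinate sum $8$, and subtracting two roots lowers this sum by at most $4$. This is a contradiction.

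So $\la=2e_1$. Since $\mu$ has a zero entry and $\nu$ has no entry equal to $0$ or $1$, we have $s\geq2$. Hence $r\geq8$.
\end{proof}

Propositions~\ref{p42}, \ref{p51}, \ref{p52}, \ref{p66} and Lemmas~\ref{l62}, \ref{l64}(i), together with Corollaries~\ref{c24} and~\ref{c34}, give the classification.

\begin{theo}\label{t67}
For $\fg$ simple, $(\fg,k)$ is acyclic if and only if $k\leq\kappa(\fg)$.
\end{theo}

\section{On the freeness over $\kk[\fh^k]$}

\begin{prop}\label{p71}
Condition {\rm (v)} of Theorem~\ref{t1} implies that $(\fg,k)$ is acyclic.
\end{prop}

\begin{proof}
Suppose that $(\fg,k)$ is not acyclic. Choose a minimal standard Levi subalgebra $\fl_0$ such that $(\fl_0,k)$ is not acyclic. Its derived algebra is simple. By Theorem~\ref{t67}, it is classical or of type $E_6$ or $F_4$. Choose a minimal Levi subalgebra $\fl\subset\fl_0$ such that $\cO_{Z_\fl}$ has higher cohomology, and let $q\geq1$ be its semisimple rank.

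We claim that $\rH^i(Z_\fl,\cO)=0$ for $i>2q$. Let $Q\supset B\cap L$ be a maximal parabolic subgroup of $L$, with Levi subalgebra $\fl_1$. The fiber of $Z_\fl\to L/Q$ is the product of $Z_{\fl_1}$ with a vector space. By minimality, the structure sheaf has no higher direct image on $L/Q$. If $\fl$ has a classical simple factor, we can choose $Q$ with $\dim L/Q\leq2q-1$, and the claim follows.

Otherwise $\fl=\fl_0$ has type $E_6$ or $F_4$, and we may discard the factor $\pu^{k-1}$ of $Z_\fl$. Take for $Q$ the parabolic subgroup defined by the highest root $\theta$. The highest weights $\nu$ of the direct image satisfy $\dv{\nu}{\theta^\vee}\geq0$. The roots of $\mathcal R_Q\setminus\{\theta\}$ come in pairs with sum $\theta$, and $\nu+\rho$ is negative on at most one coroot from each pair. By Bott's theorem, the cohomology lies in degrees at most $10$ for $E_6$ and $7$ for $F_4$. This proves the claim.

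Set $I:=I_\fl$, a prime ideal of height $kq$. By Lemma~\ref{l23},
\begin{equation}\label{e71}
(M^i_\fb)_I\neq0\quad\text{for some $i$ with }0<i\leq2q.
\end{equation}
Moreover, for all $i>0$, the module $(M^i_\fb)_I$ is supported at $I$. Indeed, let $y\in\Omega_\fl$ with $y_1\notin\fz$. The centralizer $\fl_1$ of $y_1$ is strictly contained in $\fl$, and $y\in\Omega_{\fl_1}$. So $M^i_\fb$ vanishes near $y$, by Lemma~\ref{l23} and minimality. By symmetry, the same applies to the other components of $y$.

Now assume (v). A finite trivializing affine cover of $G/B$ gives a \v Cech complex $C$ of graded free $A$-modules. It computes $M^\bullet_\fb$, and $C\otimes_A\kk$ computes $M^\bullet_\fu$. Let $C'$ be the cone of $M^0_\fb\to C$. By (v), its terms are graded free, and $C'\otimes_A\kk$ has no cohomology in degrees $\leq0$. After removing contractible summands, $C'$ is a complex of free modules in degrees $\geq1$.

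The cohomology of $C'_I$ consists of the $(M^i_\fb)_I$ with $i>0$. As these are supported at $I$, it coincides with the local hypercohomology of $C'_I$ at $I$. A free $A_I$-module has local cohomology only in degree $kq$. Hence $(M^i_\fb)_I=0$ for $0<i\leq kq$, which contradicts \eqref{e71}.
\end{proof}

We can now collect the results. In Theorem~\ref{t1}, Conditions (i), (ii), (iii), (iv) and (vi) are equivalent by Lemmas~\ref{l21} and~\ref{l22}. They are equivalent to (vii) by Theorem~\ref{t67}, and to (v) by Lemma~\ref{l22} and Proposition~\ref{p71}. In Theorem~\ref{t2}, the condition is necessary by Corollary~\ref{c24} and Proposition~\ref{p33}. It is sufficient by the table in the proof of Corollary~\ref{c34}, completed by elements $w_i=1$ when $k$ is larger.

\begin{rema}\label{r7}
Condition (v) fails, for instance, for two copies of $\fsl_{10}$. So \cite[Proposition 2.18(i)]{CZ} requires the restriction (vii). The argument given there uses a splitting of a connecting homomorphism, constructed in \cite[Lemma 2.16]{CZ} from a cochain which is determined only up to a global section. The present proofs do not depend on that argument.
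\end{rema}

\end{document}
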